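\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\emb}{\mathcal E}
\newcommand{\SLE}{\operatorname{SLE}}
\newcommand{\hcap}{\operatorname{cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Tree embedding at finite temperature]{Tree embedding at finite temperature and the geometric scaling limit of branching Loewner evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

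\begin{abstract}
Healey and Menon proved that the chordal Loewner equation, driven by branching particles with Coulombic repulsion of strength $\alpha$, embeds a finite binary tree in the half-plane. This is the case $\beta=\infty$ of a model driven by branching Dyson Brownian motion at inverse temperature $\beta$. We prove that every finite plane tree is embedded when $\beta\ge\max(1,\alpha)$, and that this range is sharp.

We then turn to large Galton--Watson trees. We show that the martingale problem for the Dyson superprocess is well posed, so that the driving measures and the hulls converge. In the scaling of Healey and Menon, the limit hull of a tree conditioned on its size is the region enclosed by an $\SLE_4$ bubble. For no fixed choice of $\alpha$ and $\beta$ do the embedded trees converge to an embedding of the continuum random tree.
\end{abstract}

\maketitle

\section{Introduction}

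\subsection{Overview}
The chordal Loewner--Kufarev equation
\begin{equation}\label{eq:loewner}
\dot g_t(z)=G_t(g_t(z)),\qquad G_t(z)=\int_\R\frac{\mu_t(dx)}{z-x},\qquad g_0(z)=z,
\end{equation}
converts a flow of finite measures on the line into a growing family of hulls in the upper half-plane $\HH$. Healey and Menon \cite{HM} proposed to drive it with particles that are born and die according to a genealogical tree. Between these events the particles perform Dyson Brownian motion with repulsion strength $\alpha$ and inverse temperature $\beta$. Their main theorem states that for $\beta=\infty$, when the motion is deterministic, the hull is an embedding of the tree. They also showed that the driving measures of large Galton--Watson trees are tight, and that the limit points solve a martingale problem. They named the limit the Dyson superprocess.

Their paper leaves three questions open.
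\begin{enumerate}
\item[(a)] For which finite $\beta$ is the hull still an embedded tree?
\item[(b)] Is the Dyson superprocess unique?
\item[(c)] Do the embedded trees converge, as they anticipated, to an embedding of the continuum random tree (CRT)?
\end{enumerate}
Theorem~\ref{thm:embed} answers (a) for all parameters, and Theorem~\ref{thm:unique} answers (b) affirmatively. The answer to (c) is negative. Theorem~\ref{thm:sle} identifies the limit hull in the scaling of \cite{HM}, and it has interior points. Theorem~\ref{thm:nocrt} shows that changing the parameters does not restore the embedding.

\subsection{Trees and chordal Loewner evolution}
A \emph{marked plane tree} is a finite rooted plane tree whose edges have positive lengths. We view it as a compact metric space $(\T,d)$, and call the distance from the root the \emph{height}. A vertex may have any number of children, and distinct vertices may have the same height.

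A \emph{hull} is a bounded, relatively closed set $K\subset\HH$ such that $\HH\setminus K$ is simply connected. The solution of \eqref{eq:loewner} maps the complement of a hull $K_t$ conformally onto $\HH$. The half-plane capacity of this hull is $\hcap K_t=\int_0^t|\mu_r|\,dr$, where $|\mu|$ denotes total mass. We write
\[
f_t=g_t^{-1},\qquad f_{s,t}=g_s\circ f_t,\qquad K_{s,t}=\HH\setminus f_{s,t}(\HH).
\]
The \emph{final hull} is the hull at the time when the driving measure becomes extinct. Convergence of hulls is meant in the sense of Carath\'eodory, that is, as locally uniform convergence of the maps $f$. See \cite{Lawler} for background.

\subsection{The tree embedding theorem}
Fix $\alpha>0$ and $\beta\in(0,\infty]$. An edge $e$ of $\T$ carries a particle $U_e(t)$ for the times $t$ between the heights of its endpoints. Particles on edges at the root start from $0$. Every other particle starts where its parent ended. The living particles are ordered as their edges are, and they satisfy
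\begin{equation}\label{eq:dyson}
dU_e=\sqrt{\frac{2\alpha}{\beta}}\,dB_e+\sum_{e'\ne e}\frac{\alpha\,dt}{U_e-U_{e'}},\qquad \mu_t=\sum_e\delta_{U_e(t)},
\end{equation}
with independent Brownian motions $B_e$. From any weakly ordered initial condition, this system has a unique ordered strong solution with integrable drift \cite{CL}. If $\beta\ge1$, the particles are distinct at all positive times \cite[Prop.~4.3.5]{AGZ}. The deterministic case $\beta=\infty$ is the system of \cite{HM}.

\begin{definition}\label{def:embed}
The Loewner chain \emph{embeds} $\T$ if there is a continuous injection $\emb:\T\to\HH\cup\{0\}$, sending the root to $0$, with the following properties. For each $t$, the hull $K_t$ is the image of the points with height in $(0,t]$. The point of height $t$ on an edge $e$ is sent to $f_t(U_e(t))$.
\end{definition}

\begin{theorem}[Sharp tree embedding theorem]\label{thm:embed}
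Let $\T$ be a marked plane tree, and let $\mu_t$ be given by \eqref{eq:dyson}.
\begin{enumerate}
\item[(a)] If $\beta\ge\max(1,\alpha)$, then almost surely the Loewner chain embeds $\T$. For $\beta<\infty$, every embedded edge has Hausdorff dimension $1+\alpha/(2\beta)$.
\item[(b)] Suppose that $\beta<\alpha$, or that $\beta<1$ and some vertex has at least two children. Then almost surely the final hull, with the origin added, is not the image of any finite tree under a continuous injection into $\HH\cup\{0\}$.
\end{enumerate}
\end{theorem}

The proof is local in time. Part (a) therefore also holds if $\alpha$ and $\beta$ change, within the stated range, at finitely many times, as $\alpha$ does in \cite{HM}. The statement on branching angles in \cite{HM} is particular to $\beta=\infty$, and we do not revisit it.

\subsection{Schramm--Loewner evolution and Dyson Brownian motion}
A single particle generates $\SLE_\kappa$ with
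\begin{equation}\label{eq:kappa}
\kappa=4\alpha/\beta .
\end{equation}
Thus the two conditions in Theorem~\ref{thm:embed}(a) say that $\kappa\le4$ and that the particles do not collide.

The closest earlier results do not involve branching. Katori and Koshida \cite{KK} used a coupling with the Gaussian free field to prove that the curves are simple and disjoint when $\beta=8/\kappa$, $\kappa\le4$, and the starting points are distinct. This is the line $\alpha=2$. Abuzaid, Healey and Peltola \cite{AHP} treated radial driving functions of finite energy by examining one component of the hull at a time. We localize in the same way and then apply Girsanov's theorem, as in Dub\'edat's work on commuting SLEs \cite{Dub}. The passage through a branch point follows the backward extension argument of \cite{HM}.

\subsection{Scaling limits: the Dyson superprocess}
Take a critical binary Galton--Watson forest with exponential lifetimes of mean $1/n$. Let its particles solve \eqref{eq:dyson} with $\alpha/n$ in place of $\alpha$, and give each particle mass $1/n$. Call the resulting driving measure $\mu^n_t$. A linear change of time turns this into the system of Theorem~\ref{thm:embed} with parameters $(\alpha,\beta)$. The scaling limits in \cite{HM} are taken with $\alpha=1$. The measures for other values of $\alpha$ are obtained from these by dilating space by $\sqrt\alpha$.

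For $\phi\in C^2_b(\R)$ set
\[
H_\mu(\phi)=\frac12\iint\frac{\phi'(x)-\phi'(y)}{x-y}\,\mu(dx)\mu(dy).
\]
A \emph{Dyson superprocess} is a continuous process of finite measures such that, for all such $\phi$,
\begin{equation}\label{eq:mp}
M_t(\phi)=\ip\phi{\mu_t}-\ip\phi{\mu_0}-\int_0^tH_{\mu_r}(\phi)\,dr
\quad\text{is a martingale with}\quad
[M(\phi)]_t=\int_0^t\ip{\phi^2}{\mu_r}\,dr .
\end{equation}
It is shown in \cite{HM} that, for $\alpha=1$, $\beta\geq1$ and convergent initial data, the processes $\mu^n$ are tight and every limit point solves \eqref{eq:mp}.

\begin{theorem}\label{thm:unique}
Let $\mu_0$ be a nonzero finite measure with compact support. The Dyson superprocess started from $\mu_0$ is unique in law. Let $\alpha=1$ and $\beta\in[1,\infty]$, and suppose that $\mu_0^n\to\mu_0$ with supports in a fixed compact set. Then $\mu^n$ converges in law to this process in the Skorokhod topology, and the final hulls converge in law.
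\end{theorem}

\subsection{Conditioned trees, the CRT and $\SLE_4$}
Let $n$ run through the square roots of the odd integers. Let $\T^n$ be the tree above, started from one individual at $0$ and conditioned to have $n^2$ edges. These trees converge to a multiple of the CRT.

We recall the $\SLE_4$ bubble \cite{SW,Zhan}. As $\epsilon\to0$, the law of chordal $\SLE_4$ from $\epsilon$ to $-\epsilon$, multiplied by $1/\epsilon$, converges to a scale-covariant measure on simple loops in $\HH\cup\{0\}$ rooted at $0$. The convergence is weak convergence of curves, after restricting to curves that leave any fixed disc about $0$. The \emph{bubble of unit capacity} is obtained by conditioning on capacity at least one and then dilating to capacity one.

\begin{theorem}[The limit hull]\label{thm:sle}
\leavevmode
\begin{enumerate}
\item[(a)] The final hull of the Dyson superprocess started from $2^{-1/2}1_{[a,b]}\,dx$ has the law of the region enclosed by $[a,b]$ and a chordal $\SLE_4$ from $a$ to $b$.
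\item[(b)] For $\alpha=1$ and every $\beta\in[1,\infty]$, the final hull of $\T^n$ converges in law to the region enclosed by the $\SLE_4$ bubble of unit capacity.
\end{enumerate}
\end{theorem}

For a general initial measure the law of the hull is given by \eqref{eq:avoid} below. Part (b) implies that every subsequential Hausdorff limit of the embedded trees contains a Jordan curve, and so is not a tree.

To treat all values of $\alpha$, let $\emb^n$ be the embedding of $\T^n$ given by Theorem~\ref{thm:embed}. A \emph{modulus} is a bounded nondecreasing function $\varpi$ with $\varpi(0+)=0$. We call an embedding $\emb$ \emph{$\varpi$-regular} if for all points $p,p'$ of the tree
\begin{gather*}
|\emb(p)-\emb(p')|\le\varpi(d(p,p')),\qquad d(p,p')\le\varpi(|\emb(p)-\emb(p')|),\\
d(p,\mathrm{root})\le\varpi(\im\emb(p)).
\end{gather*}

\begin{theorem}\label{thm:nocrt}
Let $\alpha>0$ and $\beta\ge\max(1,\alpha)$. For every modulus $\varpi$, the probability that $\emb^n$ is $\varpi$-regular tends to $0$. In particular, suppose that along a subsequence the contour functions of $\T^n$ and the contours of the embedded trees converge jointly in law in the uniform topology. Then almost surely the limit is not an embedding of the CRT in $\HH\cup\{0\}$.
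\end{theorem}

We do not identify the limit hull for $\alpha\ne1$. Nor do we describe how the trees are distributed inside the bubble.

\subsection{Related constructions}
Our uniqueness proof follows Xiong \cite{Xiong} in applying the Yamada--Watanabe method to distribution functions. We also use Perkins's conditioning on the total mass \cite{Perkins}. The new ingredient is the dissipation identity \eqref{eq:dissipation} for the Coulomb drift. It is related to the comparison principle for the deterministic Dyson equation in \cite{BDLL}.

The proof of Theorem~\ref{thm:sle} rests on an analogue, for the Dyson superprocess, of the restriction martingale of Lawler, Schramm and Werner \cite{LSW}. The idea of inverting a restriction formula with a Brownian loop soup is due to Cai and Gao \cite{CG}. The resulting formula \eqref{eq:avoid} describes a Poisson process of boundary excursions together with the loop-soup clusters that it meets. This set is identified in \cite{ALS} with a first passage set of the Gaussian free field. Its outer boundary is studied for measure-valued boundary data in \cite{LuWu}. We do not use these two results.

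\section{Geometric criteria for measure-driven evolution}

This section contains three deterministic lemmas. The first is a variant of the local growth lemma of \cite{HM}.

\begin{lemma}[Local growth]\label{lem:local}
Let $\mu_r=\sum_{j=1}^N\delta_{U_j(r)}$ on $[s,t]$, and put
\[
\rho=\rho(s,t)=\sqrt{N(t-s)}+\max_j\sup_{s\le r\le t}|U_j(r)-U_j(s)| .
\]
Then $K_{s,t}$ lies within distance $2\rho$ of the points $U_j(s)$, and $|f_{s,t}(z)-z|\le(2N+1)\rho$ on $\HH$.
\end{lemma}

\begin{proof}
Outside the discs $B(U_j(s),\rho)$ we have $|G_r|\le\sqrt{N/(t-s)}$. Hence a forward or backward trajectory travels a distance at most $\rho$ outside these discs. This gives the first claim. The second follows because the diameters of the discs sum to $2N\rho$.
\end{proof}

\begin{lemma}[Confinement]\label{lem:confine}
Let $w_-<w_+$ be real points whose trajectories exist on $[0,T]$ and lie on either side of $\supp\mu_t$. Suppose that
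\[
\int_0^T|\mu_t|\,dt\le C,\qquad \int_0^T\!\!\int\frac{\mu_t(dx)}{(g_t(w_\pm)-x)^2}\,dt\le C .
\]
Then for every $\eta>0$, the hull $K_T$ lies in a compact subset of $\HH\cup[w_--\eta,w_++\eta]$ that depends only on $w_\pm$, $\eta$ and $C$.
\end{lemma}

\begin{proof}
We use the identity
\begin{equation}\label{eq:loggap}
\partial_t\log(g_t(z)-g_t(w))=-\int\frac{\mu_t(dx)}{(g_t(z)-x)(g_t(w)-x)} .
\end{equation}
For real $w\ge w_++\eta$ it gives $g_t(w)-g_t(w_+)\ge\eta e^{-C}=:2\delta$. A second application shows that if $|z-w|<\delta e^{-C/\delta^2}$, then $|g_t(z)-g_t(w)|<\delta$ for all $t\le T$. Such a point $z$ is not swallowed.

The supports lie to the left of $g_t(w_++\eta)\le w_++\eta+C/(2\delta)$. Points with larger real part move to the right and are not swallowed. The same arguments apply on the left. Finally, $\partial_t(\im g_t)^2\ge-2|\mu_t|$, so the hull has height at most $\sqrt{2C}$.
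\end{proof}

The last lemma is standard for a single slit \cite[\S4.6]{Lawler}.

\begin{lemma}[Change of coordinates]\label{lem:coord}
Let $O$ be a Jordan domain symmetric about $\R$. Suppose that the trajectories of the points of $\partial O$ stay at positive distance from $\supp\mu_t$ for $t\le T$, and let $O_t$ be the domain bounded by $g_t(\partial O)$. Let $\phi_0$ be conformal near $\overline O$, real on $\R$, and map points of $\HH$ into $\HH$. Let $\tilde g_t$ be the normalized map of the hull $\tilde K_t=\phi_0(K_t\cap O)$.

Then $\phi_t=\tilde g_t\circ\phi_0\circ f_t$ extends conformally to $O_t$, and $\tilde g_t$ solves \eqref{eq:loewner} with a driving measure $\tilde\mu_t$. Moreover,
\begin{equation}\label{eq:coord}
\tilde\mu_t=(\phi_t)_*\big((\phi_t')^2\,\mu_t|_{O_t}\big),\qquad \partial_t\phi_t+G_t\,\phi_t'=\tilde G_t\circ\phi_t .
\end{equation}
\end{lemma}

\begin{proof}
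The extension is by reflection. We have $\hcap K_{s,t}=\frac1\pi\int\im f_{s,t}(x)\,dx$ and $\tilde f_{s,t}\circ\phi_t=\phi_s\circ f_{s,t}$. The maps $\phi_s$ are uniformly Lipschitz and real on $\R$, so $\hcap\tilde K_{s,t}\le C\hcap K_{s,t}$. Thus $\hcap\tilde K_t$ is absolutely continuous. By \cite{Bauer}, $\tilde g_t$ solves \eqref{eq:loewner} for some measures $\tilde\mu_t$, and these are supported in $\phi_t(O_t)$.

The chain rule now gives the second identity in \eqref{eq:coord}. Both $\partial_t\phi_t$ and
\[
G_t(z)\phi_t'(z)-\int_{O_t}\frac{\phi_t'(x)^2}{\phi_t(z)-\phi_t(x)}\,\mu_t(dx)
\]
are analytic in $O_t$. Therefore the Stieltjes transforms of the two sides of the first identity differ by an entire function that vanishes at infinity.
\end{proof}

\section{Local comparison with SLE and the proof of Theorem~\ref{thm:embed}}

We use the following facts about $\SLE_\kappa$. For $\kappa\le4$ it is a simple curve that does not return to $\R$ \cite{RS}, and it has dimension $1+\kappa/8$ \cite{Beffara}. For $\kappa>4$ its hull has interior points at every positive time \cite[Ch.~6]{Lawler}. A Lipschitz driving function also generates a simple curve \cite{Lind}.

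Let $h<h'$ be consecutive heights of vertices, and let $U_1\le\dots\le U_N$ be the particles on $[h,h']$. Fix $q\in(h,h')$. On the event that the particles are distinct at time $q$, let $\delta$ be the minimum of $1$ and their smallest gap. Let $\tau_q$ be the first time $t$ at which $\rho(q,t)=\delta/(100N)$ or $t=h'$. By Lemma~\ref{lem:local}, for $t\le\tau_q$ the hull $K_{q,t}$ is the union of $N$ hulls $K^j_t$, each within distance $\delta/50$ of $U_j(q)$.

\begin{lemma}\label{lem:girsanov}
Condition on the past at time $q$. After a change of time, the law of $(K^j_t)_{q\le t\le\tau_q}$ is absolutely continuous with respect to that of $\SLE_\kappa$ run up to a positive stopping time, with $\kappa$ given by \eqref{eq:kappa}. If $\beta=\infty$, its driving function is Lipschitz. When $K^j_t$ is a slit, its tip is $f_{q,t}(U_j(t))$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:coord} from time $q$, with $O=B(U_j(q),\delta/2)$ and $\phi_q$ the identity. The hulls $K^j_t$ are driven by a point mass of weight $\phi_t'(U_j)^2$ at $W_t=\phi_t(U_j(t))$. This gives the claim about the tip.

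By Lemma~\ref{lem:local}, $f_{q,t}$ moves points by at most $3\delta/100$. The normalized map of $K^j_t$ moves points by at most three times the radius of $K_t^j$ \cite[\S3.4]{Lawler}. Hence $|\phi_t(z)-z|<\delta/10$ on $O_t$. Cauchy's estimates and \eqref{eq:coord} show that, at $U_j(t)$, we have $|\phi_t'-1|\le1/2$, while $\phi_t''$ and $\partial_t\phi_t$ are bounded in terms of $\delta$ and $N$. The drift of $U_j$ is also bounded up to $\tau_q$. By It\^o's formula,
\[
dW=\phi_t'(U_j)\sqrt{2\alpha/\beta}\,dB_j+b_t\,dt
\]
with $b$ bounded. In the time $\frac12\int\phi_t'(U_j)^2\,dt$, this is $\sqrt\kappa$ times a Brownian motion plus a bounded drift. Now apply Girsanov's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
\emph{Step 1: intervals without collisions.} Assume $\kappa\le4$. By Lemma~\ref{lem:girsanov}, almost surely the following holds for every rational $q$ at which the particles are distinct. Up to time $\tau_q$, the hull $K_{q,t}$ consists of $N$ disjoint growing slits with tips $f_{q,t}(U_j(t))$. Applying $g_r\circ f_q$, we see that the same is true of $K_{r,t}$ for $q\le r\le t\le\tau_q$.

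Let $[s,t]\subset(h,h']$ contain no collision. The gaps are bounded below near $[s,t]$, and the particles are uniformly continuous. So $[s,t]$ is covered by finitely many overlapping intervals $[q,\tau_q]$. Composing the corresponding maps shows that $K_{s,t}$ consists of $N$ disjoint slits with tips $f_{s,t}(U_j(t))$. For $\beta<\infty$ they have dimension $1+\kappa/8=1+\alpha/(2\beta)$.

\emph{Step 2: proof of (a).} Now $\beta\ge1$ as well, so there is no collision in $(h,h']$. By Step 1, the curves $\gamma_j(t)=f_{h,t}(U_j(t))$, $h<t\le h'$, are simple and disjoint, and they lie in $\HH$. Moreover,
\[
K_{h,t}=K_{h,s}\cup\bigcup_j\gamma_j(s,t],\qquad h<s<t .
\]
Lemma~\ref{lem:local} gives $\bigcap_{s>h}K_{h,s}=\emptyset$, and $\gamma_j(t)\to U_j(h)$ as $t\downarrow h$. Hence $K_{h,t}=\bigcup_j\gamma_j(h,t]$, however many particles coincide at time $h$.

Suppose inductively that the tree has been embedded up to height $h$. Then $f_h$ is continuous on $\overline\HH$, and it maps $U_j(h)$ to the embedded point of height $h$ from which the $j$th branch continues. The disjoint arcs $f_h\circ\gamma_j$ lie in $\HH\setminus K_h$, so they extend the embedding to height $h'$.

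\emph{Step 3: the case $\beta<\alpha$.} The drift in \eqref{eq:dyson} is integrable, so the times without a collision form an open set of full measure. In particular this set contains a rational $q$. Since $\kappa>4$, Lemma~\ref{lem:girsanov} shows that the final hull has interior points. An embedded finite tree has none.

\emph{Step 4: the case $\alpha\le\beta<1$.} Choose $h$ so that siblings $U_j$ and $U_{j+1}$ are born at time $h$. Every other particle contributes a nonpositive term to the drift of $U_{j+1}-U_j$. Thus $R=(U_{j+1}-U_j)/\sqrt\kappa$ satisfies
\[
dR=dB+\frac{\beta}{2R}\,dt-dA,\qquad R_h=0,
\]
with $A$ nondecreasing. Let $R'$ be the Bessel process of dimension $1+\beta<2$ started from $0$ and driven by $B$. The difference $R-R'$ decreases whenever it is positive, so $R\le R'$. The zeros of $R'$ accumulate at $h$. Hence there are times $h<q<\tau<h'$ such that $[q,\tau)$ contains no collision and $U_i(\tau)=U_{i+1}(\tau)$ for some $i$.

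Suppose that the final hull $K$ is an embedded finite tree. Fix $q'\in(q,\tau)$. By Step 1, the $i$th particle traces an arc of $K$ during $(q,q')$. Choose a subarc that contains no vertex of $K$. Its right side is a boundary arc of $\HH\setminus K$, so the normalized map of $K$ sends it to an interval of some length $\omega>0$. For $q'\le t<\tau$, the map $g_t$ sends this side into $(U_i(t),U_{i+1}(t))$. By monotonicity of harmonic measure, its image has length at least $\omega$. This contradicts the collision at time $\tau$.
\end{proof}

\section{The Dyson superprocess}\label{sec:super}

In this section $\alpha=1$ and $\beta\geq1$. We parametrize by capacity and condition on the total mass. The conditioned and unconditioned trees can then be treated together.

\subsection{The martingale problem in capacity time}
Let $s=\int_0^t|\mu^n_r|\,dr$. Let $N$ be the number of particles at capacity time $s$, and let $\nu^n_s$ be their empirical probability measure. In these variables the Loewner chain is driven by $\nu^n_s$, and
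\begin{equation}\label{eq:captime}
dU_i=\sqrt{\frac{2}{\beta N}}\,dB_i+\frac1N\sum_{j\ne i}\frac{ds}{U_i-U_j}.
\end{equation}
Events occur at the jumps of a Poisson process of rate $n^2$. At each event a uniformly chosen particle splits or dies. The successive population sizes $N_0,N_1,\dots,N_m=0$ form a simple random walk, which we call the \emph{history}. It is independent of the clock, the uniform choices and the Brownian motions. The number of edges is $m$, so conditioning on it affects only the history.

A \emph{profile} is a continuous function $Z$ on $[0,\infty)$ that is positive on some interval $(0,S)$ and vanishes on $[S,\infty)$. Histories \emph{converge} to $Z$ if $m/n^2\to S$ and $N_{\lfloor n^2s\rfloor}/n\to Z_s$ uniformly. A pair $(Z,\nu_0)$ is \emph{admissible} if $\nu_0$ is a compactly supported probability measure, equal to $\delta_0$ when $Z_0=0$.

\begin{definition}\label{def:problem}
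A continuous process of probability measures $(\nu_s)_{0\le s<S}$ \emph{solves the problem $(Z,\nu_0)$} if, for all $\phi\in C_b^2(\R)$,
\[
M^\nu_s(\phi)=\ip\phi{\nu_s}-\ip\phi{\nu_0}-\int_0^sH_{\nu_r}(\phi)\,dr
\]
is a martingale with quadratic variation $\int_0^sZ_r^{-2}\Var_{\nu_r}(\phi)\,dr$.
\end{definition}

Apply this to truncations of $x^2$, and then of $x^4$. By Fatou's lemma and the maximal inequality, the fourth moment of $\nu_s$ is bounded on $[0,S)$, both in mean and almost surely. The definition therefore extends to every $\phi\in C^2$ with bounded second derivative.

Let $B$ be an independent Brownian motion. Then $\int Z\,dM^\nu(\phi)+\int\ip\phi\nu\,dB$ is an orthogonal martingale measure with intensity $\nu_s(dx)\,ds$. Let $X_s$ be the quantile function of $\nu_s$. By the representation theorem of \cite{EM}, on an extended probability space there is a white noise $W$ on $[0,S)\times(0,1)$ such that
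\begin{equation}\label{eq:spde}
d\ip\phi{\nu_s}=H_{\nu_s}(\phi)\,ds+\frac1{Z_s}\int_0^1\big(\phi(X_s(u))-\ip\phi{\nu_s}\big)\,W(ds,du).
\end{equation}
When $Z_0=0$, all stochastic calculus below is carried out from a time $r>0$, and we then let $r\downarrow0$.

\subsection{Compact support}
Let $I=[a,b]$. An \emph{$I$-hull} is a hull whose closure meets $\R$ only in $I$.

\begin{lemma}\label{lem:edge}
Let $\nu$ solve the problem $(Z,\nu_0)$, with $\supp\nu_0\subset I$. Almost surely, for every real $w\notin I$, the trajectory $g_s(w)$ exists on $[0,S)$ and stays at a distance bounded below from the convex hull of $\supp\nu_s$. In particular, the supports are uniformly bounded and the final hull is an $I$-hull.
\end{lemma}

\begin{proof}
For $\delta>0$, let $\psi=\psi_\delta$ equal $-1/x$ for $x\le-\delta$, and equal the second-order Taylor polynomial of $-1/x$ at $-\delta$ for $x\ge-\delta$. This function is positive and convex, and
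\begin{equation}\label{eq:psi}
0<\psi'\le\psi^2,\qquad \frac{\psi'(x)-\psi'(y)}{x-y}\le\psi'(x)\psi(y)+\psi(x)\psi'(y).
\end{equation}
To check this, scale to $\delta=1$, so that $\psi(-1+t)=1+t+t^2$ for $t\ge0$. The first inequality is then clear. The second is an equality when $x,y\le-1$. When $x,y\ge-1$, its left side is $2$ and its right side is at least $2$. When $x=-1+t\geq-1$ and $y=-v\le-1$, the right side exceeds the left by $(3t^2/v+t^3/v^2)/(t+v-1)$.

For $w>b$, let $u=u^{\delta,w}$ solve
\[
\dot u_s=Y_s:=\ip{\psi(\cdot-u_s)}{\nu_s},\qquad u_0=w .
\]
The drift of $Y$ is $H_\nu(\psi)-\ip{\psi'}\nu\ip\psi\nu$, with $\psi$ shifted by $u_s$. It is nonpositive by \eqref{eq:psi}. So $Y$ is a nonnegative supermartingale with $Y_0\le1/(w-b)$, and its martingale part is bounded below by $-Y_0$. It follows that $\sup Y$ and $[Y]_S$ are tight, uniformly in $\delta$. The same is then true of
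\[
A=\int_0^S\ip{\psi^2(\cdot-u_s)}{\nu_s}\,ds\le\|Z\|_\infty^2[Y]_S+S\sup Y^2 .
\]

By Fatou's lemma, there are almost surely a finite $C$ and a sequence $\delta\to0$ along which $\sup Y\le C$ and $A\le C$. The functions $u^{\delta,w}$ are then $C$-Lipschitz, and we may assume that they converge uniformly to some $u^*$. The bound $Y\le C$ forces $\supp\nu_s\subset(-\infty,u^*_s]$ for all $s$.

Let $w'>w$. Convexity and the bound $\psi'\le\psi^2$ give
\[
u^{\delta,w'}_s-u^{\delta,w}_s\ge(w'-w)e^{-C}.
\]
For small $\delta$ in our sequence, $u^{\delta,w'}$ therefore stays a fixed distance, greater than $\delta$, to the right of the support. There the truncation of $\psi$ has no effect, so $u_s^{\delta,w'}=g_s(w')$. Let $w\downarrow b$ along a sequence, and argue symmetrically on the left. The last assertion follows from Lemma~\ref{lem:confine}.
\end{proof}

\subsection{Pathwise uniqueness}

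\begin{proposition}\label{prop:pathwise}
Two solutions $\nu,\tilde\nu$ of \eqref{eq:spde} with the same admissible data and the same white noise coincide almost surely. Consequently, the problem $(Z,\nu_0)$ has at most one solution in law.
\end{proposition}

\begin{proof}
Let $\tau$ be the first time at which either support leaves $[-R,R]$. By weak continuity, both supports still lie in $[-R,R]$ at time $\tau$. By Lemma~\ref{lem:edge}, it suffices to prove equality up to $\tau$. Let $F,\tilde F$ be the distribution functions, and let $G,\tilde G$ be the Stieltjes transforms. Put $D=\tilde F-F$ and
\[
v(z)=\frac1\pi\ip{\arg(z-\cdot)}{\nu-\tilde\nu},\qquad z=x+iy\in\HH .
\]
Then $v(x+iy)=(P_y*D)(x)$, where $P_y$ is the Poisson kernel.

\emph{Step 1: the drift.} We have $H_\nu(\log(z-\cdot))=-\frac12G(z)^2$ and $G-\tilde G=\pi(v_y+iv_x)$. Put $\frac12(G+\tilde G)=k-ih$. Then $h$ is positive and harmonic, and $k_x=-h_y$. The drift of $v$ is
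\[
-\frac1{2\pi}\im(G^2-\tilde G^2)=-kv_x+hv_y .
\]
Let $\varphi(v)=\sqrt{v^2+\eta^2}-\eta$ and $w=\varphi(v)$. At infinity, $h$, $k$ and $v$ are $O(|z|^{-1})$, and their gradients are $O(|z|^{-2})$. Integrating by parts on the line $y=\epsilon$ and then applying Green's formula, we obtain
\begin{equation}\label{eq:dissipation}
\int\varphi'(v)(-kv_x+hv_y)\,dx=\int(hw_y-wh_y)\,dx=-\iint_{y>\epsilon}h\,\varphi''(v)|\nabla v|^2\,dx\,dy\le0 .
\end{equation}

\emph{Step 2: the noise.} By \eqref{eq:spde}, the quadratic variation of $v(x+i\epsilon)$ grows at a rate at most
\[
Z^{-2}\int_0^1\Big(\int P_\epsilon(x-x')\big(1_{X(u)>x'}-1_{\tilde X(u)>x'}\big)\,dx'\Big)^2du\le Z^{-2}\,(P_\epsilon*|D|)(x).
\]
The inequality is Jensen's, combined with the identity $\int_0^1|1_{X(u)>x'}-1_{\tilde X(u)>x'}|\,du=|D(x')|$.

\emph{Step 3: conclusion.} Let $0<r<s<S$. Apply It\^o's formula to $\varphi(v(x+i\epsilon))$, take expectations, and integrate over $x$. By Step 1 the drift term may be dropped. As $\epsilon\to0$, we have $P_\epsilon*D\to D$ and $P_\epsilon*|D|\to|D|$, both in $L^1$ and almost everywhere. Therefore
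\[
\E\int\varphi(D_{s\wedge\tau})\,dx\le\E\int\varphi(D_{r\wedge\tau})\,dx+\frac12\,\E\int_{r\wedge\tau}^{s\wedge\tau}\!\!\int_{-R}^R Z_{s'}^{-2}\,\varphi''(D_{s'})|D_{s'}|\,dx\,ds' .
\]
The function $\varphi''(v)|v|$ is bounded by $1$ and tends to $0$ pointwise as $\eta\to0$. Hence $\E\|D_{s\wedge\tau}\|_{1}\le\E\|D_{r\wedge\tau}\|_{1}$. The right side tends to $0$ as $r\downarrow0$. This proves pathwise uniqueness. Uniqueness in law follows from the Yamada--Watanabe theorem, in the general form of \cite{Kurtz}.
\end{proof}

\subsection{Tightness and the proof of Theorem~\ref{thm:unique}}

\begin{proposition}\label{prop:converge}
Let $(Z,\nu_0)$ be admissible. The problem $(Z,\nu_0)$ has a solution $\nu$. Suppose that $\nu_0^n\to\nu_0$ with supports in a fixed compact set, and let $\nu^n$ be either
\begin{enumerate}
\item[(i)] the particle systems, conditioned on histories that converge to $Z$; or
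\item[(ii)] the solutions for admissible data $(Z^n,\nu^n_0)$, where $Z^n\to Z$ uniformly and $S^n\to S$.
\end{enumerate}
Then $\nu^n\to\nu$ in law, in the Skorokhod topology on $[0,S']$ for every $S'<S$. The final hulls converge in law as well.
\end{proposition}

\begin{proof}
Consider (i). By \eqref{eq:captime}, the drift of $\ip\phi{\nu^n}$ is
\[
H_{\nu^n}(\phi)+\frac1N\Big(\frac1\beta-\frac12\Big)\ip{\phi''}{\nu^n}.
\]
Its continuous martingale part has quadratic variation at rate $2\beta^{-1}N^{-2}\ip{\phi'^2}{\nu^n}$. When the particle $U$ splits or dies, $\ip\phi{\nu^n}$ jumps by $\pm(\phi(U)-\ip\phi{\nu^n})/(N\pm1)$. These jumps are centered. They contribute predictable quadratic variation at rate $n^2(N\pm1)^{-2}\Var_{\nu^n}(\phi)$.

Taking $\phi=x^2$, we see that the second moment is a submartingale with drift at most $2$. This gives compact containment. When $Z_0=0$, it also shows that $\sup_{s\le r}\ip{x^2}{\nu^n_s}$ is small in probability for small $r$ and large $n$.

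By the law of large numbers for the clock, $N/n\to Z$ uniformly in probability. On a compact interval on which $Z>0$, the rates above are therefore bounded and the jumps are $O(1/n)$, for $\phi\in C^2_b$. The Aldous--Rebolledo criterion \cite[\S1.4]{Etheridge} gives tightness, with continuous limits. The formulas above show that every limit solves the problem $(Z,\nu_0)$. By Proposition~\ref{prop:pathwise}, the whole sequence converges. Every profile is a limit of histories, so a solution exists. Case (ii) is the same, without the jumps and the error terms.

The measure $\nu^n_s(dx)\,ds$ has small mass after time $S'$ when $S'$ is near $S$. So these measures converge in law, for the weak topology on $\R\times[0,\infty)$. The backward flow from a point of $\HH$ moves upward, and hence sees only a bounded Lipschitz vector field. Gr\"onwall's inequality then gives locally uniform convergence of the final maps $f$.
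\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $\mu$ solve \eqref{eq:mp}. Its total mass is a Feller diffusion. In capacity time this is a Brownian motion $Z$, stopped at the time $S$ when it hits $0$. Let $\nu_s$ be the normalized measure at capacity time $s$. By It\^o's formula, the martingale part of $\ip\phi\nu$ is obtained by integrating $(\phi-\ip\phi\nu)/Z$ against $M$. Thus $M^\nu(\phi)$ is a local martingale on $[0,S)$. It has the quadratic variation required in Definition~\ref{def:problem}, and it is orthogonal to $Z$.

Every bounded functional of $Z$ is a constant plus a stochastic integral against $Z$. Hence $M^\nu(\phi)$ and $M^\nu(\phi)^2-[M^\nu(\phi)]$ remain local martingales when the whole path of $Z$ is added to the initial $\sigma$-field. So, given $Z$, the process $\nu$ solves the problem $(Z,\nu_0)$. By Proposition~\ref{prop:pathwise}, the law of $(Z,\nu)$ is determined. Since $t=\int_0^s dr/Z_r$ and $\mu_t=Z_s\nu_s$, so is the law of $\mu$.

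The unconditioned histories converge in law to $Z$. By Skorokhod's representation and Proposition~\ref{prop:converge}, the normalized measures and the final hulls converge. The inverse time changes converge uniformly on $[0,S']$. After time $S'$ the total mass is uniformly small if $S'$ is near $S$. Hence $\mu^n$ converges to the process just described.
\end{proof}

\section{Conformal restriction and the proof of Theorem~\ref{thm:sle}}

In this section $\mu_t$ is a Dyson superprocess with $\supp\mu_0\subset I=[a,b]$, and $K$ is its final hull. We view $M$ as an orthogonal martingale measure with intensity $\mu_t(dx)\,dt$. Lemma~\ref{lem:edge} applies conditionally on the total mass, so $K$ is an $I$-hull.

\subsection{The Brownian loop measure}
Let $\mathcal D$ be the class of bounded simply connected domains $D\subset\HH$ that contain all points of $\HH$ near $I$. For an $I$-hull $K$, write $K\Subset D$ if $\overline K\cup I$ is at positive distance from $\HH\setminus D$. For a conformal map $\phi$, set
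\[
L_\phi(x,y)=\frac1{(x-y)^2}-\frac{\phi'(x)\phi'(y)}{(\phi(x)-\phi(y))^2}.
\]
This kernel is analytic across the diagonal, where it equals $-\frac16$ times the Schwarzian derivative of $\phi$. If $\phi$ maps $D$ onto $\HH$, then $L_\phi$ depends only on $D$. It is nonnegative on $I\times I$, being a multiple of the difference between the boundary Poisson kernels of $\HH$ and $D$. We put
\[
Q(D)=\iint L_\phi(x,y)\,\mu_0(dx)\mu_0(dy).
\]

Let $\Lambda(A,B)$ be the Brownian loop measure of the loops in $\HH$ that meet both $A$ and $B$ \cite{LW}. We use three known facts.
\begin{enumerate}
\item[(L1)] Let $K_t\Subset D$ be a slit, let $\phi_0$ map $D$ onto $\HH$, and let $\phi_t$ be as in Lemma~\ref{lem:coord}. Then \cite{LW,Lawler09}
\begin{equation}\label{eq:loop}
\Lambda(K_t,\HH\setminus D)=\int_0^t\!\!\int L_{\phi_r}(x,x)\,\mu_r(dx)\,dr .
\end{equation}
\item[(L2)] If $K'$ is the region enclosed by a chordal $\SLE_4$ from $a$ to $b$, then \cite{LSW,Lawler09}
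\[
\E\big[1_{K'\Subset D}\,e^{\Lambda(K',\HH\setminus D)/2}\big]=\Big(\frac{\phi_0'(a)\phi_0'(b)(b-a)^2}{(\phi_0(b)-\phi_0(a))^2}\Big)^{1/4}.
\]
\item[(L3)] Consider the loop soup whose intensity is half the loop measure, that is, of central charge $1$. In the disc, almost surely its filled outermost clusters are compact subsets of the disc, and only finitely many have diameter above any given positive number \cite[\S9]{SW}.
\end{enumerate}
We also use that a Brownian loop almost surely makes arbitrarily small closed circuits around a point where it first hits a given closed set.

\subsection{The restriction formula}

\begin{proposition}\label{prop:restriction}
For every $D\in\mathcal D$,
\begin{equation}\label{eq:restriction}
\E\big[1_{K\Subset D}\,e^{\Lambda(K,\HH\setminus D)/2}\big]=e^{-Q(D)/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $I'\supset I$ be the largest open interval near each point of which $D$ agrees with $\HH$. Let $\hat D$ be the union of $D$, $I'$ and the reflection of $D$. Choose $\phi_0:D\to\HH$ so that it is finite on $I'$; it then extends conformally to $\hat D$. Exhaust $\hat D$ by symmetric Jordan domains $O_j\supset I$ with $\overline{O_j}\subset O_{j+1}$, and put
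\[
\tau_j=\inf\{t:\overline{K_t}\not\subset O_j\}.
\]
By continuity of the flow and Lemma~\ref{lem:edge}, we have $K_{\tau_j}\subset\overline{O_j}$, and $\overline{K_{\tau_j}}\not\subset O_j$ when $\tau_j<\infty$. Thus Lemma~\ref{lem:coord} applies up to time $\tau_j$, with $O=O_{j+1}$. The events $\{\tau_j=\infty\}$ increase to $\{K\Subset D\}$. Write
\[
L_t=L_{\phi_t},\qquad q_t(x)=\int L_t(x,y)\,\mu_t(dy),\qquad Q_t=\ip{q_t}{\mu_t}\ge0 .
\]

\emph{Step 1: the loop term.} We claim that \eqref{eq:loop} holds for our chain when $t\le\tau_j$. (See \cite{LVWW} for decompositions of the loop measure along general Loewner--Kufarev chains.) Approximate $\mu_r(dx)\,dr$ weakly by driving measures that are piecewise constant in time, each equal to one point mass located in the support of $\mu$ at a nearby time. Both sides of \eqref{eq:loop} are additive in time, so (L1) gives the identity for the approximating hulls.

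The trajectories of the points of $\partial O_{j+1}$ converge uniformly. So the approximating hulls eventually lie in $O_{j+1}$, and they converge in the Carath\'eodory sense. The maps $\phi_r$ converge uniformly near the supports. Hence the right sides converge.

For the left sides, consider a loop that meets $\HH\setminus D$. If it avoids $K_t$, then it eventually avoids the approximating hulls. If it meets $K_t$, then it meets $\partial K_t$ and makes small circuits around the hitting point. That point is a limit of points of the approximating hulls, which are attached to $\R$. So the loop eventually meets them. The claim follows by dominated convergence, since $\Lambda(O_{j+1},\HH\setminus D)<\infty$.

\emph{Step 2: a martingale.} For a function $\psi_t(y)$ that is analytic near the convex hull of the support, define
\[
\mathcal A\psi(y)=\partial_t\psi(y)+\partial_y\int\frac{\psi(y)-\psi(x)}{y-x}\,\mu_t(dx).
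\]
Symmetrization gives $\ip{\mathcal A\psi}{\mu}=\ip{\partial_t\psi}\mu+H_\mu(\psi)$. So $\ip{\mathcal A\psi}\mu$ is the drift of $\ip{\psi_t}{\mu_t}$. Put $\ell(x,y)=(x-y)^{-2}$ and $\tilde\ell=\ell-L_t$. Off the support,
\begin{equation}\label{eq:A}
\mathcal A\psi=\partial_t\psi+(G\psi)'+\int\ell(x,\cdot)\,\psi(x)\,\mu_t(dx).
\end{equation}
By analyticity, it is enough to verify identities for $\mathcal A$ there.

By \eqref{eq:coord}, the operator $\partial_t+G(y)\partial_y+G(y')\partial_{y'}$ maps $\log\frac{\phi(y)-\phi(y')}{y-y'}$ to
\[
\int\Big[\frac1{(y-x)(y'-x)}-\frac{\phi'(x)^2}{(\phi(y)-\phi(x))(\phi(y')-\phi(x))}\Big]\mu_t(dx).
\]
Now apply $-\partial_y\partial_{y'}$, which turns the logarithm into $L(y,y')$. This yields
\[
\partial_tL+\partial_y(G(y)L)+\partial_{y'}(G(y')L)=\int\big[\tilde\ell(x,y)\tilde\ell(x,y')-\ell(x,y)\ell(x,y')\big]\mu_t(dx).
\]
Substitute $\tilde\ell=\ell-L$ and compare with \eqref{eq:A}. We find that $\partial_tL$, plus the spatial part of $\mathcal A$ acting in each of the two variables, equals $\int L(x,y)L(x,y')\,\mu_t(dx)$. It\^o's formula therefore gives
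\[
dQ_t=\ip{q_t^2}{\mu_t}\,dt+\int L_t(x,x)\,\mu_t(dx)\,dt+2\int q_t(x)\,M(dt,dx).
\]
By Step 1, the process
\[
\mathcal N_t=\exp\Big(\tfrac12\Lambda(K_t,\HH\setminus D)-\tfrac12Q_t\Big)
\]
equals $\mathcal N_0$ times the stochastic exponential of $-\iint q\,dM$. Up to time $\tau_j$ it is bounded by $\exp(\frac12\Lambda(O_{j+1},\HH\setminus D))$. So we may define a probability measure $\PP_j=(\mathcal N_{\tau_j}/\mathcal N_0)\,\PP$. Since $Q_t=0$ after extinction,
\[
\E\big[1_{\tau_j=\infty}\,e^{\Lambda(K,\HH\setminus D)/2}\big]=e^{-Q(D)/2}\,\PP_j(\tau_j=\infty).
\]
It remains to show that $\PP_j(\tau_j=\infty)\to1$.

\emph{Step 3: the tilted hull stays inside $D$.} Choose $w_-<w_+$ in $\phi_0(I')$, on either side of $\phi_0(I)$. Consider the three functions
\[
\psi=\phi_t',\qquad\psi=\frac{\phi_t'}{\tilde g_t(w_\pm)-\phi_t}.
\]
By Lemma~\ref{lem:edge}, each is analytic and of constant sign near the convex hull of the support. Each satisfies
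\begin{equation}\label{eq:three}
\partial_t\psi+(G\psi)'=-\int\tilde\ell(x,\cdot)\,\psi(x)\,\mu_t(dx).
\end{equation}
For the first function, differentiate \eqref{eq:coord}. For the other two, differentiate in $y$ the identity
\[
(\partial_t+G(y)\partial_y)\log(\tilde g_t(w_\pm)-\phi_t(y))=-\int\frac{\psi(x)\,\phi_t'(x)}{\phi_t(y)-\phi_t(x)}\,\mu_t(dx),
\]
which also follows from \eqref{eq:coord}.

By \eqref{eq:A} and \eqref{eq:three}, the drift of $\ip{\psi_t}{\mu_t}$ under $\PP$ is $\ip{\psi_tq_t}{\mu_t}$. Girsanov's theorem removes exactly this drift. So under $\PP_j$, up to time $\tau_j$, the three processes $\ip{\psi_t}{\mu_t}$ are continuous local martingales of constant sign. Their quadratic variations are
\[
\int|\tilde\mu_t|\,dt\qquad\text{and}\qquad\iint\frac{\tilde\mu_t(dx)}{(\tilde g_t(w_\pm)-x)^2}\,dt .
\]
Each is stochastically bounded by the time at which a Brownian motion, started from a point that does not depend on $j$, hits $0$.

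Given $\epsilon>0$, all three are therefore at most some constant $C_\epsilon$ with $\PP_j$-probability at least $1-\epsilon$, for every $j$. On this event, Lemma~\ref{lem:confine} confines $\phi_0(K_{\tau_j})$ to a compact subset of $\HH\cup\phi_0(I')$ that does not depend on $j$. For large $j$, the preimage of this set lies in $O_j$. This forces $\tau_j=\infty$.
\end{proof}

\subsection{Inversion by the loop soup}
Let $\mathcal L$ be a loop soup in $\HH$ as in (L3). For $D\in\mathcal D$, let $C$ be the union of $\HH\setminus D$ with the clusters that meet it. By (L3), $\overline C$ is at positive distance from $I$. Let $D^{\mathcal L}\in\mathcal D$ be the component of $\HH\setminus\overline C$ adjacent to $I$. The next lemma adapts an argument of \cite{CG}.

\begin{lemma}\label{lem:soup}
Let $K$ be a random $I$-hull that satisfies \eqref{eq:restriction} for all $D\in\mathcal D$. Then
\begin{equation}\label{eq:avoid}
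\PP(K\Subset D)=\E\,e^{-Q(D^{\mathcal L})/2}.
\end{equation}
In particular, \eqref{eq:restriction} determines the law of $K$.
\end{lemma}

\begin{proof}
Fix a deterministic $I$-hull $K\Subset D$. Split $\mathcal L$ into the loops $\mathcal L'$ that avoid $K$ and the loops $\mathcal L''$ that meet it. These are independent, and $\mathcal L'$ is a loop soup in $\HH\setminus K$. Define $C'$ and $D'=D^{\mathcal L'}$ from $\mathcal L'$ as above. By (L3), applied in $\HH\setminus K$, we have $K\Subset D'$ almost surely.

If no loop of $\mathcal L''$ meets $\HH\setminus D'$, then $C=C'$ and $D^{\mathcal L}=D'$. Given $\mathcal L'$, this has probability $e^{-\Lambda(K,\HH\setminus D')/2}$. Otherwise some loop of $\mathcal L''$ hits $\overline{C'}$. It makes small circuits around the hitting point, and $C'$ is attached to the boundary of $\HH$, so the loop meets $C'$ itself. In this case $C$ meets $K$. Therefore, for every $I$-hull $K$,
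\[
\E\big[1_{K\Subset D^{\mathcal L}}\,e^{\Lambda(K,\HH\setminus D^{\mathcal L})/2}\big]=1_{K\Subset D}.
\]
Now let $K$ be random and independent of $\mathcal L$. Fubini's theorem and \eqref{eq:restriction}, applied to $D^{\mathcal L}$, give \eqref{eq:avoid}.

The intersection of $\{K\Subset D_1\}$ and $\{K\Subset D_2\}$ is the corresponding event for the component of $D_1\cap D_2$ adjacent to $I$. Countably many such events separate $I$-hulls. So these events form a $\pi$-system that generates the Borel $\sigma$-field.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sle}}

\begin{proof}
(a) Since $L_\phi=-\partial_x\partial_y\log\frac{\phi(x)-\phi(y)}{x-y}$, the measure $\mu_0=2^{-1/2}1_{[a,b]}\,dx$ gives
\[
Q(D)=-\frac12\log\frac{\phi_0'(a)\phi_0'(b)(b-a)^2}{(\phi_0(b)-\phi_0(a))^2}.
\]
By (L2), the region enclosed by $\SLE_4$ satisfies \eqref{eq:restriction}. By Proposition~\ref{prop:restriction}, so does the final hull. By Lemma~\ref{lem:soup}, they have the same law.

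(b) The history of $\T^n$ is a simple random walk from $1$, conditioned to first hit $0$ at step $n^2$. It converges in law to the normalized Brownian excursion $\mathbf e$ \cite{Kaigh}. By Proposition~\ref{prop:converge}(i), the final hull of $\T^n$ converges in law to the final hull $K^*$ of the problem $(\mathbf e,\delta_0)$.

To identify $K^*$, start the Dyson superprocess from $2^{-1/2}1_{[-\epsilon,\epsilon]}\,dx$. Its profile is a Brownian motion started from $\sqrt2\,\epsilon$, and its final hull $K$ has capacity $S$. Condition on $S\ge1$. Divide space and the profile by $\sqrt S$, and divide capacity time by $S$. Definition~\ref{def:problem} is invariant under this scaling, and the hull becomes $K/\sqrt S$.

As $\epsilon\to0$, the rescaled profile converges in law to $\mathbf e$, and the initial measure converges to $\delta_0$. By Proposition~\ref{prop:converge}(ii), $K/\sqrt S$ converges in law to $K^*$. On the other hand, by part (a), $K/\sqrt S$ is the region enclosed by an $\SLE_4$ joining $-\epsilon$ and $\epsilon$, conditioned to have capacity at least one and then dilated to capacity one. This converges to the region enclosed by the bubble of unit capacity.
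\end{proof}

\section{Closing of gaps and the proof of Theorem~\ref{thm:nocrt}}

Now $\alpha>0$ is arbitrary. The particles are obtained from those of \S\ref{sec:super} by a dilation, so they still converge as in Proposition~\ref{prop:converge}. We show that distantly related particles come arbitrarily close to each other.

\begin{lemma}\label{lem:gap}
Condition $\T^n$ on histories that converge to a profile $Z$ with $S=1$. For every $\epsilon>0$ there is $d_0>0$ with the following property. For every $\delta>0$ and all large $n$, with probability at least $1-\epsilon$, there is a time at which two particles are within distance $\delta$ on the line, while the corresponding points of the tree are at distance at least $d_0$.
\end{lemma}

\begin{proof}
We work in capacity time on $[\frac13,\frac23]$ and omit the superscript $n$. With probability tending to one, $N/n$ is bounded above and below on this interval by positive constants depending on $Z$. We stop the process if these bounds fail.

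Let $u$ be an independent uniform variable on $(0,1)$. At time $s_0=\frac13$, call the leftmost $\lfloor uN\rfloor$ particles \emph{left} and the others \emph{right}. Offspring inherit these labels. Write $\nu=\nu^L+\nu^R$, let $G_L$ and $G_R$ be the corresponding Stieltjes transforms, and put
\[
p=|\nu^L|,\qquad J=\iint\frac{\nu^L(dx)\,\nu^R(dy)}{(x-y)^2}.
\]

\emph{Step 1: $J$ is large shortly after $s_0$.} The order of the particles is preserved. So, with $X$ the quantile function of $\nu$,
\[
J=\mathcal J(\nu,p):=\int_0^p\!\!\int_p^1\frac{dv'\,dv}{(X(v')-X(v))^2}.
\]
By Fatou's lemma, $\mathcal J$ is lower semicontinuous. It is infinite whenever $X$ is differentiable at $p$, which is the case for almost every $p$.

The process $p_s$ is a martingale whose predictable quadratic variation grows at a bounded rate. Let $n\to\infty$ and then $s_1\downarrow s_0$. By Proposition~\ref{prop:converge}, the pair $(\nu_{s_1},p_{s_1})$ converges in law to a pair whose second coordinate is uniform and independent of the first. Hence, given $\lambda$, we can fix $s_1\in(\frac13,\frac12)$ such that $\PP(J_{s_1}>\lambda)\ge1-\epsilon/2$ for all large $n$.

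\emph{Step 2: the generator.} Suppose that the gap between the left and right particles exceeds $\delta$. The error terms below may depend on $\delta$. Let $w=-G_R'$ on the left particles and $w=-G_L'$ on the right particles. Then
\[
\ip w\nu=2J,\qquad A:=\ip{w^2}\nu\ge4J^2 .
\]

We have $J=-\ip{G_L'}{\nu^R}$. The repulsion among the left particles changes $G_L$, at the right particles, at rate $-\alpha G_LG_L'+O(1/n)$. This contributes $\alpha\ip{(G_L')^2+G_LG_L''}{\nu^R}+O(1/n)$ to the drift of $J$. The force exerted by the left particles on the right ones contributes $-\alpha\ip{G_LG_L''}{\nu^R}$. Adding the symmetric terms, we see that between events $J$ has drift $\alpha A+O(1/n)$. The Brownian terms contribute only $O(1/n)$ to the drift and to the rate of quadratic variation.

When the particle $U$ splits or dies, $J$ jumps by
\[
\frac{\pm N(w(U)-2J)-J}{(N\pm1)^2}=O(1/n).
\]
This jump has mean $-J/(N\pm1)^2$ and second moment at most $N^2A/(N\pm1)^4$. Events occur at rate $n^2$. So, while $J$ is bounded away from zero, the generator applied to $1/J$ is at most
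\[
-\frac{\alpha A}{J^2}+C\Big(\frac1J+\frac A{J^3}\Big)+o(1),
\]
where $C$ depends only on $Z$. Put $\lambda_0=2C/\alpha$. Since $A\ge4J^2$, this bound is at most $-\alpha$ when $J\ge\lambda_0$ and $n$ is large.

\emph{Step 3: conclusion.} Take $\lambda>\lambda_0$. Let $\sigma$ be the first time after $s_1$ at which the gap is at most $\delta$, or $J\le\lambda_0$, or $s=\frac23$. On the event $J_{s_1}>\lambda$, Step 2 gives
\[
\E\big[1/J_\sigma+\alpha(\sigma-s_1)\mid\mathcal F_{s_1}\big]\le1/\lambda .
\]
So the second and third alternatives have total probability at most $(\lambda_0+6/\alpha)/\lambda$. We choose $\lambda$ so that this is less than $\epsilon/4$. Neither $\lambda$ nor $s_1$ depends on $\delta$.

On the remaining event, a left particle and a right particle are within distance $\delta$ at time $\sigma$. Their ancestors at time $s_0$ are distinct. Height in the tree increases at rate $n/N$ in capacity time, so their distance in the tree is at least $2(s_1-s_0)\inf(n/N)$. This gives $d_0$.
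\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nocrt}]
Suppose that $\emb^n$ is $\varpi$-regular. Two nearby points of $K_t$ are then close in the tree, and the image of the geodesic between them has small diameter. A point of $K_t$ near $\R$ is close to the root in the tree. So $K_t\cup\R$ is locally connected, with a modulus that depends only on $\varpi$. Also, $K_t$ lies in the disc of radius $\sup\varpi$ about the origin. The length--area proof of Carath\'eodory's continuity theorem \cite[\S2.2]{Pom} now gives a modulus of continuity $\varpi'$ for $f_t$ on $\R$. It depends only on $\varpi$.

By Definition~\ref{def:embed}, two particles within distance $\delta$ therefore correspond to points of the tree within distance $\varpi(\varpi'(\delta))$. This is less than $d_0$ for small $\delta$. By Lemma~\ref{lem:gap}, the conditional probability that $\emb^n$ is $\varpi$-regular tends to $0$ along any sequence of histories that converges to a profile. Skorokhod's representation and bounded convergence give the first assertion.

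For the second assertion, realize the convergence almost surely. On the event that the limit is an embedding in $\HH\cup\{0\}$, compactness shows that the $\emb^n$ in the subsequence are all regular for one random modulus. If this event had positive probability, some deterministic modulus would work with positive probability. This contradicts the first assertion.
\end{proof}

\end{document}
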